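\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}

\begin{document}

\title{Integrable equations of the dispersionless Hirota type and the Darboux
system: a short proof of the moduli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Hadjikos and Khusnutdinova showed by computer algebra that integrable
equations of the form
$$
F(u_{xx}, u_{xy}, u_{yy}, u_{xt}, u_{yt}, u_{tt})=0
$$
depend on $21$ parameters, and that $Sp(6)$ has an open orbit in the parameter
space. We give a proof of both statements which can be checked by hand. The $35$
integrability conditions are written as one formula, and their involutivity is
deduced from the consistency of the Darboux system in four variables. The orbit
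is open because the cross-ratios of eight distinguished characteristic directions
are coordinates on a generic integrable hypersurface.
\end{abstract}

\section{Introduction}

An equation of the dispersionless Hirota type is a relation
\begin{equation}
F(U)=0
\label{main}
\end{equation}
among the entries of the Hessian matrix $U$ of a function $u(x,y,t)$. The dKP
equation $u_{xt}-\frac12u_{xx}^2=u_{yy}$ and the Boyer--Finley equation
$u_{xx}+u_{yy}=e^{u_{tt}}$ belong to this class. Relation (\ref{main}) defines a
hypersurface $M$ in the space of symmetric $3\times3$ matrices. This space is a
chart of the Lagrangian Grassmannian, on which $Sp(6)$ acts by
\begin{equation}
\tilde U=(AU+B)(CU+D)^{-1}.
\label{Sp}
\end{equation}
As in \cite{FHK}, all equations are assumed non-degenerate, meaning that the
symbol of (\ref{main}) is a quadratic form of rank three. We work locally, with
holomorphic functions. Real equations are treated at the end of Sect.~4.

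Integrability is understood in the sense of \cite{GT,FK}. An $n$-component
\emph{hydrodynamic reduction} consists of a map $U(R^1,\dots,R^n)$ into $M$ and a
pair of commuting systems
\begin{equation}
R^i_y=\mu^i(R)R^i_x,\qquad R^i_t=\lambda^i(R)R^i_x,
\label{R}
\end{equation}
such that $U(R(x,y,t))$ is a Hessian matrix for every solution of (\ref{R}). Here
$\p_iU\neq0$, where $\p_i=\p/\p R^i$, and the points $(\mu^i,\lambda^i)$ are
distinct. Commutativity means that
\begin{equation}
\p_j(\mu^i,\lambda^i)\ \text{ is proportional to }\
(\mu^j-\mu^i,\ \lambda^j-\lambda^i),\qquad i\ne j.
\label{Com}
\end{equation}

\noindent{\bf Definition} \cite{FHK}. {\it Equation (\ref{main}) is integrable if
its $n$-component reductions depend on $n$ arbitrary functions of one variable,
for every $n$.}

\medskip
\noindent These functions are initial data on the coordinate axes. The requirement
is that the data can be chosen freely, that is, that the system governing the
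reductions is in involution. We give new proofs of the two parts of the main
result of Ferapontov, Hadjikos and Khusnutdinova \cite[Theorems 1 and 5]{FHK}:

\begin{itemize}
\item {\bf Integrable equations (\ref{main}) form a moduli space of dimension $21$.}
\item {\bf One orbit of $Sp(6)$ in this space is open.}
\end{itemize}

The original proof has three computer steps. It extracts $35$ third order
conditions from an expression with over $450\,000$ terms, verifies that they are
in involution, and evaluates the rank of a $21\times21$ matrix. Smith \cite{Smith}
gave a second treatment by Cartan's equivalence method. He found that the local
geometry is governed by a binary octic, and classified integrable equations by
its root type. His structure equations also rely on computer algebra. Odesskii and
Sokolov \cite{OS} parametrised the generic equation by hypergeometric functions,
and Cl\'ery and Ferapontov \cite{CF} identified it with the genus three
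hyperelliptic divisor. Both papers refer to \cite{FHK} for the classification.
Calderbank \cite{Cal} described the reductions of a large class of systems in
terms of nets.

Several of our ingredients are known. The description of reductions by rank one
matrices comes from \cite{FHK}. Symmetric rotation coefficients go back to Darboux
and Egorov; see \cite{Tsarev,Pavlov} for their role in systems of hydrodynamic
type. The consistency of the Darboux system is classical. The idea of using an
octic is Smith's, and the motion of its zeros has the L\"owner form familiar from
\cite{GT,OS}. What appears to be new is the closed formula (\ref{int}), and the
arguments which replace the three computer steps. Apart from elementary facts, we
quote only the existence theorems of Frobenius and Darboux.

Sect.~2 contains the integrability conditions and the count of parameters. Two
examples are worked out in Sect.~3. The open orbit is obtained in Sect.~4.

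\section{The integrability conditions in closed form: proof of Theorem 1}

For $\xi,\eta\in\C^3$ put $\xi\eta=\frac12(\xi\eta^\top+\eta\xi^\top)$. If
symmetric matrices are viewed as quadratic forms, this is the ordinary product of
two linear forms. Let $F',F'',F'''$ be the derivatives of $F$ at $U\in M$, regarded
as symmetric multilinear forms. The symbol of (\ref{main}) is
$g(\xi,\eta)=F'(\xi\eta)$. A vector $\xi\neq0$ is called \emph{null} if
$g(\xi,\xi)=0$, that is, if $\xi^2\in T_UM$.

Null directions form a smooth conic. Since $g$ is non-degenerate, there is a basis
$e_0,e_1,e_2$, locally holomorphic in $g$, in which this conic is parametrised as
\begin{equation}
\xi(s)=e_0+se_1+s^2e_2,\qquad g(\xi(s_1),\xi(s_2))=(s_1-s_2)^2.
\label{conic}
\end{equation}
The five coefficients of the quartic $\xi(s)^2$ are linearly independent, so they
form a basis of $T_UM$. This gives the following fact.

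\begin{itemize}
\item[$(*)$] Squares of null vectors span $T_UM$. Evaluation on
$\xi(s_1)^2,\dots,\xi(s_k)^2$ identifies symmetric $k$-linear forms on $T_UM$ with
symmetric polynomials in $s_1,\dots,s_k$ of degree at most four in each variable.
\end{itemize}

For pairwise non-proportional null vectors $\xi_i$, and $i\neq j$, we set
\begin{equation}
g_{ij}=g(\xi_i,\xi_j)\ne0,\qquad
\beta_{ij}=-\frac{F''(\xi_i^2,\xi_j^2)}{2g_{ij}},
\label{beta}
\end{equation}
and, summing over the cyclic permutations of $1,2,3$,
\begin{equation}
P=\sum_{\rm cyc}\Big(\beta_{12}\,F''(\xi_1\xi_2,\xi_3^2)
+\beta_{13}\beta_{23}\,g_{12}\Big).
\label{P}
\end{equation}
Thus $P$ is symmetric, and homogeneous of degree two in each $\xi_i$.

After a linear change of $x,y,t$ we may take $F=f(v)-u_{tt}$, where
$v=(u_{xx},u_{xy},u_{yy},u_{xt},u_{yt})$. The projection to $v$ then identifies
$T_UM$ with $\C^5$, and $F'',F'''$ with $d^2f,d^3f$.

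\begin{theorem}
Equation (\ref{main}) is integrable if and only if
\begin{equation}
F'''(\xi_1^2,\xi_2^2,\xi_3^2)+2P=0
\label{int}
\end{equation}
at every point of $M$, for all pairwise non-proportional null vectors
$\xi_1,\xi_2,\xi_3$. For $F=f(v)-u_{tt}$ this is equivalent to an involutive system
\begin{equation}
d^3f=\Phi(df,d^2f).
\label{sys}
\end{equation}
Any values of $f,df,d^2f$ at a point, with $\det g\neq0$, belong to exactly one
germ of an integrable equation. Hence the moduli space has dimension $1+5+15=21$.
\end{theorem}

\centerline{\bf Proof:}
\medskip

\noindent{\bf (1) The equations of a reduction.} A symmetric matrix function of
$x,y,t$ is a Hessian if and only if its derivative is a totally symmetric tensor.
By (\ref{R}), the derivative of $U(R)$ is
$\sum_i R^i_x\,\p_iU\otimes(1,\mu^i,\lambda^i)$, and the values of $R^i_x$ at a
point are arbitrary. So the condition is that $\p_iU=\xi_i^2$, where
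$\xi_i=H_i(1,\mu^i,\lambda^i)^\top$ for some $H_i\neq0$. The vectors $\xi_i$ are
null because $U$ stays in $M$.

The equality $\p_j\p_iU=\p_i\p_jU$ reads $\xi_i\,\p_j\xi_i=\xi_j\,\p_i\xi_j$. By
unique factorisation of quadratic forms, $\p_j\xi_i$ is a multiple of $\xi_j$.
Applying $\p_j$ to $F'(\xi_i^2)=0$ shows that the multiplier is the coefficient
$\beta_{ij}$ of (\ref{beta}). Therefore
\begin{equation}
\p_jU=\xi_j^2,\qquad \p_j\xi_i=\beta_{ij}\xi_j\quad(i\neq j).
\label{red}
\end{equation}
Conversely, (\ref{red}) gives
$\p_j(\mu^i,\lambda^i)=\beta_{ij}(H_j/H_i)(\mu^j-\mu^i,\lambda^j-\lambda^i)$, which
is (\ref{Com}). Thus reductions are the solutions of (\ref{red}) with $U\in M$ and
with $\xi_i$ null and pairwise non-proportional. (A zero first component of $\xi_i$
is removed by a linear change of $x,y,t$.) By the choice of $\beta_{ij}$, system
(\ref{red}) preserves the constraints $F=0$ and $g(\xi_i,\xi_i)=0$.

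\medskip
\noindent{\bf (2) Compatibility.} We compute all derivatives by means of
(\ref{red}). The mixed derivatives of $U$ agree because $\beta_{ij}=\beta_{ji}$.
For distinct $i,j,k$,
\begin{equation}
(\p_k\p_j-\p_j\p_k)\xi_i=(\p_k\beta_{ij}-\beta_{ik}\beta_{kj})\,\xi_j
-(\p_j\beta_{ik}-\beta_{ij}\beta_{jk})\,\xi_k,
\label{cross}
\end{equation}
so the compatibility conditions form the Darboux system
\begin{equation}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj}.
\label{Dar}
\end{equation}
To make them explicit, put
$$
G=\p_3g_{12}=F''(\xi_1\xi_2,\xi_3^2)+\beta_{13}g_{23}+\beta_{23}g_{13}.
$$
Collecting the terms of (\ref{P}) which contain $\beta_{12}$, we get
\begin{equation}
P=\beta_{12}G+\beta_{13}F''(\xi_1\xi_3,\xi_2^2)+\beta_{23}F''(\xi_2\xi_3,\xi_1^2)
+\beta_{13}\beta_{23}g_{12}.
\label{split}
\end{equation}
On the other hand, applying $\p_3$ to $F''(\xi_1^2,\xi_2^2)+2\beta_{12}g_{12}=0$
gives
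$$
F'''(\xi_1^2,\xi_2^2,\xi_3^2)+2\beta_{13}F''(\xi_1\xi_3,\xi_2^2)
+2\beta_{23}F''(\xi_2\xi_3,\xi_1^2)+2\beta_{12}G+2g_{12}\,\p_3\beta_{12}=0.
$$
Together with (\ref{split}), this says that
\begin{equation}
F'''(\xi_1^2,\xi_2^2,\xi_3^2)+2P=2g_{12}\,(\beta_{13}\beta_{23}-\p_3\beta_{12}).
\label{key}
\end{equation}
So (\ref{Dar}) is equivalent to (\ref{int}). In particular, (\ref{int}) holds along
every three-component reduction. For an integrable equation the initial values of
$U,\xi_1,\xi_2,\xi_3$ are free, and (\ref{int}) holds identically.

For the converse we use Darboux's theorem
\cite[Livre III, Ch.~I, Th\'eor\`eme III]{Darboux}, see also \cite{BJK}, which is
valid for both smooth and holomorphic systems:

\begin{quote}
{\it Consider a system $\p_jy^m=\phi^m_j(y)$, $j\in I_m$, for unknowns $y^m$.
Suppose that, for distinct $j,k\in I_m$, the expressions $\p_k\phi^m_j$ and
$\p_j\phi^m_k$ involve only derivatives prescribed by the system, and agree
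identically after their substitution. Then there is a unique local solution with
each $y^m$ given arbitrarily on the subspace $\{R^j=0,\ j\in I_m\}$.}
\end{quote}

\noindent Take as unknowns five coordinates of $U$ on $M$, and two coordinates of
each $\xi_i$ on the null cone. If (\ref{int}) holds, the theorem applies to
(\ref{red}) for every $n$. The data are $U(0)$ and, for each $i$, two functions of
$R^i$. The scale of $\xi_i$ is absorbed by a reparametrisation of $R^i$, and $n$
arbitrary functions remain. So the equation is integrable.

\medskip
\noindent{\bf (3) $P$ has no poles.} Put $\xi_i=\xi(s_i)$, so that
$g_{ij}=(s_i-s_j)^2$. Then $P$ is a symmetric rational function of $s_1,s_2,s_3$
whose only possible poles are the diagonals. In (\ref{split}), only the first term
can have a pole along $s_1=s_2$. But on this diagonal
$$
G=F''(\xi_1^2,\xi_3^2)+2\beta_{13}g_{13}=0.
$$
Being symmetric in $s_1,s_2$, the function $G$ vanishes there to second order.
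Hence
\begin{equation}
G/g_{12}\ \text{ is regular for }\ s_1,s_2\neq s_3,
\label{reg}
\end{equation}
and so is $\beta_{12}G$. By symmetry $P$ has no poles at all, and is a polynomial.
Each of $\xi_i$, $g_{ij}$, $\beta_{ij}$ grows at most quadratically in $s_i$, so by
(\ref{P}) the degree of $P$ in each variable is at most four.

By $(*)$, there is a unique symmetric trilinear form $\Phi$ on $T_UM$ with
$\Phi(\xi_1^2,\xi_2^2,\xi_3^2)=-2P$. It depends holomorphically on $df,d^2f$, and
(\ref{int}) becomes (\ref{sys}). In particular, (\ref{int}) places no restriction
on the $2$-jet of $f$.

\medskip
\noindent{\bf (4) Involutivity.} Let $J$ be the space of $2$-jets
$(v^a,f,f_a,f_{ab})$ with $\det g\ne0$. Let ${\cal D}_1,\dots,{\cal D}_5$ be the
total derivatives on $J$, with $f_{abc}$ replaced by $\Phi_{abc}$. Since $\Phi$ is
symmetric, $[{\cal D}_a,{\cal D}_b]$ annihilates $v$, $f$ and $df$. We have to show
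that
$$
K_{abcd}=[{\cal D}_a,{\cal D}_b]\,f_{cd}
$$
vanishes. We regard $K$ as a quadrilinear form on $T_UM\cong\C^5$.

Consider the manifold whose points consist of a jet in $J$ and four pairwise
non-proportional null vectors $\xi_1,\dots,\xi_4$. Define local vector fields
$\p_1,\dots,\p_4$ on it as follows. The field $\p_k$ acts on the jet as
$\sum_a(\xi_k^2)^a{\cal D}_a$, and on $\xi_i$, $i\neq k$, by (\ref{red}). It acts on
$\xi_k$ in any way which keeps $\xi_k$ null; this choice never enters the
calculation. The derivation of (\ref{key}) applies to these fields, with $F'''$
replaced by $\Phi$. So (\ref{Dar}) holds, by the definition of $\Phi$.

Let $Z=[\p_3,\p_4]$. We have $Z\xi_1=Z\xi_2=0$ by (\ref{cross}) and (\ref{Dar}).
Also $Z\beta_{12}=0$, because
$$
\p_3\p_4\beta_{12}=\p_3(\beta_{14}\beta_{42})
=\beta_{13}\beta_{34}\beta_{42}+\beta_{14}\beta_{43}\beta_{32}
$$
is symmetric in the indices $3,4$. Finally, $\p_3(\xi_4^2)=\p_4(\xi_3^2)$, so $Z$
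acts on the jet as $\sum_{a,b}(\xi_3^2)^a(\xi_4^2)^b[{\cal D}_a,{\cal D}_b]$. In
particular $ZF'=0$, and hence $Zg_{12}=0$. Applying $Z$ to
$F''(\xi_1^2,\xi_2^2)=-2\beta_{12}g_{12}$, we obtain
$$
K(\xi_3^2,\xi_4^2,\xi_1^2,\xi_2^2)=0.
$$
By continuity this holds for all null vectors, and $K=0$ by $(*)$.

Thus the fields ${\cal D}_a$ commute. By the Frobenius theorem, each point of $J$
is the jet of a unique local solution of (\ref{sys}). Theorem 1 is proved.

\medskip
{\bf Remark.} The result does not depend on the precise meaning of `arbitrary
functions' in the definition. It suffices that one seven-component reduction passes
through each point of $M$. Indeed, the left hand side of (\ref{int}) then vanishes
on all triples of distinct elements of a seven-point set. It has degree at most
four in each $s_i$, so it vanishes identically, as one sees by varying one $s_i$ at
a time.

\section{Examples}

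This section is not needed for the proofs. Steps (1) and (2) above apply to any
defining function $F$, so an equation can be tested in the form in which it is
given.

\medskip
\noindent{\bf Example 1.} For the dKP equation,
$F=u_{xt}-\frac12u_{xx}^2-u_{yy}$, take $\xi_i=(1,s_i,u_{xx}+s_i^2)^\top$ and put
$s_{ij}=s_i-s_j$. Then $g_{ij}=\frac12s_{ij}^2$, $\beta_{ij}=s_{ij}^{-2}$ and
$F'''=0$. Condition (\ref{int}) becomes
$$
s_{12}^4+s_{23}^4+s_{31}^4=2(s_{12}^2s_{23}^2+s_{23}^2s_{31}^2+s_{31}^2s_{12}^2),
$$
which follows from $s_{12}+s_{23}+s_{31}=0$.

\medskip
\noindent{\bf Example 2.} For $F=\det U-1$ one finds $g_{ij}=\xi_i^\top U^{-1}\xi_j$
and $\beta_{ij}=\frac12g_{ij}$. Hence
$\p_3g_{12}=-g_{13}g_{23}+\beta_{13}g_{23}+\beta_{23}g_{13}=0$, while
$\beta_{13}\beta_{23}\ne0$. So (\ref{Dar}) fails and the equation is not
integrable, in agreement with \cite{FHK}.

\section{The action of $Sp(6)$ on the moduli space: proof of Theorem 2}

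The symplectic relations for $A,B,C,D$ show that, under (\ref{Sp}),
$$
\tilde U_1-\tilde U=\big((CU_1+D)^{-1}\big)^\top(U_1-U)(CU+D)^{-1}.
$$
If $U_1-U$ is a multiple of $\xi^2$, then $\tilde U_1-\tilde U$ is a symmetric
matrix whose rows are multiples of $\xi^\top(CU+D)^{-1}$. Therefore (\ref{Sp}) maps
the line through $U$ with direction $\xi^2$ to the line through $\tilde U$ with
direction $\tilde\xi^2$, where
\begin{equation}
\tilde\xi=\big((CU+D)^{-1}\big)^\top\xi.
\label{xi}
\end{equation}
In particular, it maps reductions to reductions, and preserves integrability.

Fix a point $v_0$. Theorem 1 identifies the moduli space ${\cal M}$ with the set of
values $(f,df,d^2f)$ at $v_0$ for which $\det g\neq0$. As in \cite{FHK}, the group
acts on ${\cal M}$ locally: one moves the hypersurface and takes its $2$-jet at
$v_0$ again. At each point of $M$ we have the octic
$$
E(s)=F''(\xi(s)^2,\xi(s)^2).
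$$
Its zeros on the conic, including $s=\infty$ if $\deg E<8$, are the null directions
$\xi$ for which $F(U+r\xi^2)=O(r^3)$.

\begin{theorem}
If the octic of an integrable equation has eight distinct zeros at $v_0$, then the
$Sp(6)$-orbit of this equation is open in ${\cal M}$. Such equations form a dense
subset of ${\cal M}$, which lies in a single orbit.
\end{theorem}

\centerline{\bf Proof:}
\medskip

The kernel of the infinitesimal action ${\mathfrak{sp}}(6)\to T_M{\cal M}$ consists
of the elements whose flow fixes the $2$-jet of $M$ at $v_0$. By the uniqueness in
Theorem 1, such a flow preserves $M$. Since $\dim Sp(6)=\dim{\cal M}=21$, the orbit
is open provided that no non-zero element of ${\mathfrak{sp}}(6)$ is tangent to $M$.

\medskip
\noindent{\bf (1) Five invariants.} Choose the parameter in (\ref{conic}) so that
the zeros $z_1,\dots,z_8$ of $E$ are finite. They are holomorphic functions on $M$.
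By a M\"obius change of $s$ depending on $U$, which can be made to preserve the
form of (\ref{conic}), we arrange that $z_6,z_7,z_8$ are constant.

Suppose that a transformation (\ref{Sp}) close to the identity preserves $M$. It
preserves the order of contact of lines with $M$. So the linear map (\ref{xi})
induces a M\"obius transformation of $s$ which takes each $z_m(U)$ to
$z_m(\tilde U)$. This transformation fixes $z_6,z_7,z_8$, and is therefore the
identity. Thus the functions $z_1,\dots,z_5$ are invariant.

\medskip
\noindent{\bf (2) The zeros are transported by system (\ref{red}).} Let
$\xi_2\to\xi_1$ in (\ref{int}), with $P$ written as in (\ref{split}). By
(\ref{reg}), the term $2\beta_{12}G$ tends to a finite multiple of
$F''(\xi_1^2,\xi_1^2)$. Hence, if $\xi_1$ is a zero of the octic,
$$
\p_3\big(F''(\xi_1^2,\xi_1^2)\big)
=F'''(\xi_1^2,\xi_1^2,\xi_3^2)+4\beta_{13}F''(\xi_1\xi_3,\xi_1^2)=0.
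$$
Take $\xi_3=\xi(p)$ with $E(p)\neq0$, and write $\xi_1=\rho\,\xi(s)$. Let $w(s)$ be
the value of $\p_3s$ prescribed by (\ref{red}). Since the zeros are simple, the last
formula says that
$$
dz_m(\xi(p)^2)=w(z_m),\qquad m=1,\dots,8.
$$

\noindent{\bf (3) The invariants are coordinates.} Let a dot denote the derivative
along the tangent vector $\xi(p)^2$ at fixed $s$. By (\ref{red}), the vector
$\dot\xi(s)+w(s)\xi'(s)$ lies in the span of $\xi(s)$ and $\xi(p)$. Put
$\zeta=e_0+\frac12(s+p)e_1+sp\,e_2$. By (\ref{conic}) we have
$g(\zeta,\xi(r))=(r-s)(r-p)$. So $\zeta$ is orthogonal to $\xi(s)$ and $\xi(p)$, and
$g(\zeta,\xi'(s))=s-p$. Pairing with $\zeta$, we get
$$
(s-p)\,w(s)=-g(\zeta,\dot\xi(s)).
$$
The right hand side is a polynomial in $s$ of degree at most three. It vanishes at
$z_6,z_7,z_8$, because these zeros are constant. Its value at $s=p$ is
$-g(\xi(p),\dot\xi(p))=\frac12E(p)$, as one sees by differentiating
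$F'(\xi(p)^2)=0$. Hence it equals $E(p)N(s)/(2N(p))$, where
$N(s)=(s-z_6)(s-z_7)(s-z_8)$. Writing $E(s)=\kappa N(s)\prod_{l\le5}(s-z_l)$, with
$\kappa\neq0$, we obtain
\begin{equation}
dz_m(\xi(p)^2)=-\frac{\kappa}{2}\,N(z_m)\prod_{l\le5,\ l\neq m}(p-z_l),
\qquad m=1,\dots,5.
\label{dz}
\end{equation}
Up to non-zero factors, these five quartics in $p$ are the Lagrange interpolation
polynomials with nodes $z_1,\dots,z_5$. So $dz_1,\dots,dz_5$ are linearly
independent, and $z_1,\dots,z_5$ are local coordinates on $M$.

\medskip
\noindent{\bf (4) There are no symmetries.} Let $X\in{\mathfrak{sp}}(6)$ be tangent
to $M$. By Steps (1) and (3) it annihilates a system of coordinates, so it vanishes
on $M$. After a translation, the base point is $U=0$. By (\ref{Sp}), the field has
the form
$$
X=B+AU+UA^\top-UCU,\qquad B=B^\top,\quad C=C^\top.
$$
Its value at $U=0$ gives $B=0$. Its derivative along $\xi^2$ gives $(A\xi)\xi=0$
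for every null $\xi$, so $A=0$. Then $UCU=0$ on $M$, and hence $VCV=0$ for all
$V\in T_0M$. The matrix $V=\xi_1^2+\xi_2^2+\xi_3^2$ is invertible for three
independent null vectors, so $C=0$. Thus $X=0$, and the orbit is open.

\medskip
\noindent{\bf (5) Existence and density.} By Theorem 1 the form $d^2f$ at $v_0$ is
arbitrary. By $(*)$ we may choose it so that
$F''(\xi(s_1)^2,\xi(s_2)^2)=s_1^4s_2^4-1$, which gives $E=s^8-1$. Hence the
discriminant of the octic vanishes only on a proper analytic subset of the
connected complex manifold ${\cal M}$. The complement of this subset is dense and
connected. Each of its points has an open orbit, so it lies in a single orbit.
Theorem 2 is proved.

\medskip
{\bf Remark.} Both theorems have real versions. The form $\Phi$ is real on real
jets, because it is unique and complex conjugation permutes the null vectors. So
real analytic integrable equations depend on $21$ real parameters. If the symbol is
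indefinite, Steps (1) and (2) of Sect.~2 apply to smooth $F$ and to real
reductions; the sign in $\p_iU=\pm\xi_i^2$ is removed by $R^i\to-R^i$. Smooth
integrable equations therefore satisfy (\ref{sys}), and are analytic. Finally, the
discriminant is a non-zero polynomial in $d^2f$, so it does not vanish at a generic
real jet. The corresponding equation has no infinitesimal symmetries in
${\mathfrak{sp}}(6,\C)$, and its $Sp(6,\mathbb{R})$-orbit is open.

\section{Concluding remarks}

\noindent --- For $n=2$ and $n=3$, the solutions of (\ref{red}) are the bisecant
surfaces and the holonomic trisecant $3$-folds of \cite{FHK}. For $n=2$ there is no
condition (\ref{Dar}). Thus Steps (1) and (2) of Sect.~2 also contain the geometric
characterisation of integrability given in Theorem~3 of that paper.

\medskip
\noindent --- By (\ref{dz}), the matrix $\p U/\p z_m$ is proportional to
$\xi(z_m)^2$. This has the form of Rauch's variational formula for the period
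matrix of the genus three curve $y^2=E(s)$, as one would expect from \cite{CF}.
Similarly, (\ref{Dar}) has the form of Rauch's formula for the Bergman kernel, see
\cite{KK,Od}. The proofs above do not use these analogies.

\medskip
\noindent --- We have not considered the orbits of lower dimension. For the
classification by the root type of the octic we refer to \cite{Smith}.

\begin{thebibliography}{99}

\bibitem{BJK} M. Benfield, H.K. Jenssen and I.A. Kogan, On two theorems of Darboux,
arXiv:1709.07473.

\bibitem{Cal} D.M.J. Calderbank, Hydrodynamic integrability via geometry,
arXiv:2109.02727.

\bibitem{CF} F. Cl\'ery and E.V. Ferapontov, Dispersionless Hirota equations and the
genus 3 hyperelliptic divisor, Comm. Math. Phys. {\bf 376} (2020);
arXiv:1804.07724.

\bibitem{Darboux} G. Darboux, Le\c{c}ons sur les syst\`emes orthogonaux et les
coordonn\'ees curvilignes, 2nd ed., Gauthier-Villars, Paris, 1910.

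\bibitem{FHK} E.V. Ferapontov, L. Hadjikos and K.R. Khusnutdinova, Integrable
equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian
Grassmannian, Int. Math. Res. Not. (2010), 496--535. Theorem numbers refer to
arXiv:0705.1774 (May 2007).

\bibitem{FK} E.V. Ferapontov and K.R. Khusnutdinova, On the integrability of
$(2+1)$-dimensional quasilinear systems, Comm. Math. Phys. {\bf 248} (2004),
187--206.

\bibitem{GT} J. Gibbons and S.P. Tsarev, Reductions of the Benney equations, Phys.
Lett. A {\bf 211} (1996), 19--24; Conformal maps and reductions of the Benney
equations, Phys. Lett. A {\bf 258} (1999), 263--271.

\bibitem{KK} A. Kokotov and D. Korotkin, A new hierarchy of integrable systems
associated to Hurwitz spaces, arXiv:math-ph/0112051.

\bibitem{Od} A. Odesskii, Integrable structures of dispersionless systems and
differential geometry, arXiv:1609.08969.

\bibitem{OS} A.V. Odesskii and V.V. Sokolov, Integrable pseudopotentials related to
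generalized hypergeometric functions, Selecta Math. {\bf 16} (2010);
arXiv:0803.0086.

\bibitem{Pavlov} M.V. Pavlov, Integrability of the Egorov hydrodynamic type systems,
arXiv:nlin/0606017.

\bibitem{Smith} A.D. Smith, Integrable $GL(2)$ geometry and hydrodynamic partial
differential equations, Comm. Anal. Geom. {\bf 18} (2010); arXiv:0912.2789.

\bibitem{Tsarev} S.P. Tsarev, Classical differential geometry and integrability of
systems of hydrodynamic type, arXiv:hep-th/9303092.

\end{thebibliography}

\end{document}
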